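\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{S}^1}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }
\newcommand{\article}[3]{\textsc{#1}, {\itshape #2}, #3.}

\begin{document}

\title{\textbf{A short proof of the trichotomy \\ for internal-wave billiards}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An \emph{internal-wave billiard} is a planar billiard whose reflections
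  preserve the inclination of the trajectory to the vertical. For
  rectangular trapezoids, and for their variants with a concave leg,
  Lenci, Bonanno and Cristadoro proved a trichotomy: the system has a
  periodic global attractor and repellor, or a beam of periodic
  trajectories, or only dense trajectories. We give a short proof of their
  theorem in full, using only the concavity of the return map and two
  basic facts about rotation numbers. The periodic regimes are read off
  from one concave function on one interval. Minimality comes from a
  comparison of chords, with no appeal to Denjoy's Theorem. As a
  complement, we prove without Veech groups or hyperbolic geometry that
  almost every trapezoidal billiard is in the first regime.
\end{abstract}

\section{Introduction}
\label{sec-intro}

In a uniformly stratified fluid, the frequency of an internal wave fixes
the angle between its rays and the vertical. Reflection at a sloping wall
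respects this angle, and therefore changes the width of a beam. Maas and
Lam \cite{ml} realized that repeated reflections in a closed basin can
focus the rays onto a closed path. Such an attractor was then seen in a
trapezoidal tank \cite{mbsl}.

The corresponding motion of a point particle in a planar table $\Omega$
is called an \emph{internal-wave billiard}. It is an instance of the chess
billiard, which in a convex table reduces to a circle homeomorphism; see
\cite{nt} for the dynamics and \cite{dwz} for its bearing on the waves.
Lenci, Bonanno and Cristadoro \cite{lbc} considered rectangular trapezoids
whose slanted leg may be replaced by a concave curve. Their main theorem
leaves three possibilities:
\begin{itemize}
\item[(1)] One periodic trajectory attracts all the non-periodic ones,
  and one, possibly the same, repels them. No other trajectory is periodic.
\item[(2)] The periodic trajectories fill a single beam. Any remaining
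  trajectory goes from one edge of the beam to the other.
\item[(3)] Every trajectory is dense.
\end{itemize}

The proof in \cite{lbc} computes the derivative of a return map $f$ and
analyzes its discontinuities. For irrational rotation number, it checks
that $\log f'$ has bounded variation and quotes a piecewise smooth version
of Denjoy's Theorem. For rotation number $p/q$, it counts the concave
pieces of $f^q$ and goes through five possible shapes of the graph. The
related classification by Ghazouani \cite{g}, which covers piecewise
linear maps with two break points, also rests on Denjoy's Theorem,
together with cylinder decompositions of dilation tori.

In this paper we keep the idea of \cite{lbc} that concavity restricts the
periodic points, and make concavity do all the work. There are three steps.
\begin{itemize}
\item A ray meets the curved wall halfway between two consecutive returns.
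  This familiar identity (see \cite[\S3.2]{bk}) shows, with no
  differentiation, that $f$ is concave away from one point $a$.
\item In the irrational case we follow Denjoy's scheme \cite{d} of
  comparing the past and the future of a wandering interval, by matching
  neighbors as in \cite{b}. If each future interval is matched with the
  past interval on its right, concavity decides all the comparisons but
  one. No distortion has to be summed.
\item In the rational case we cut the circle along the periodic orbits
  nearest to $a$. Up to the dynamics there are two pieces. On one of them
  $f^q$ moves points to the left, and on the other it is concave and fixes
  the endpoints. This replaces both the counting and the five cases.
\end{itemize}

Section \ref{sec-1d} contains the entire proof of the main theorem. The
rest of the paper is a complement on actual trapezoids. In Section
\ref{sec-trap} we recover two more results of \cite{lbc}: a beam, when
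present, contains all trajectories, and regime (1) has full measure in
parameter space. The original proof of the latter follows \cite{bfg}, and
depends on the Veech group of a dilation surface and on Ahlfors' theorem
about limit sets. In Appendix \ref{app} these are replaced by a reflection
of the checkerboard and a telescoping series.

\section{Reduction to a concave circle map}
\label{sec-1d}

The setting is that of \cite{lbc}. The table $\Omega$ has two horizontal
sides at distance $1/2$ and a vertical left side. Its right side
$\partial_R\Omega$ is a strictly decreasing, concave, piecewise $C^1$
graph, which may be prolonged downwards by a vertical segment. Let
$b(\xi)>0$ be the width of $\Omega$ at height $|\xi|$. Then $b$ is even
and concave on $[-1/2,1/2]$, and it is strictly concave exactly when
$\partial_R\Omega$ contains no segment. Write $\tan\alpha_M$ for its
largest slope. The rays make an angle $\theta\in(\alpha_M,\pi/2)$ with the
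vertical.

Four reflected copies of $\Omega$ form the region
\[
  \Omega_4 := \{ (\xi,\eta) : |\xi|\le 1/2,\ |\eta|\le b(\xi) \},
\]
in which we glue $(\xi,b(\xi))$ to $(\xi,-b(\xi))$ and $(1/2,\eta)$ to
$(-1/2,\eta)$. The billiard unfolds to the flow on $\Omega_4$ with
velocity $(\cos\theta,\sin\theta)$. We denote by $f$ its first-return map
to the circle $\{\eta=0\}\cong\torus:=\R/\Z$.

Extend $b$ to $\R$ with period 1 and set $c:=b/\tan\theta$. This function
has Lipschitz constant $k:=\tan\alpha_M/\tan\theta<1$, so the maps
$\xi\mapsto\xi\pm c(\xi)$ are increasing homeomorphisms of $\R$. The
trajectory through $(\xi,b(\xi))$ leaves the circle at $\xi-c(\xi)$ and
comes back at $\xi+c(\xi)$. Hence $f$ is an orientation-preserving
homeomorphism, with a lift $F:\R\to\R$ given by
\begin{equation} \label{eq-F}
  F(\xi-c(\xi)) = \xi+c(\xi).
\end{equation}
Put $a:=1/2-c(1/2)$ and $\Lambda:=(1+k)/(1-k)$.

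\begin{lemma} \label{lem-conc}
  The map $F$ is concave on every interval whose interior misses $a+\Z$,
  strictly so if $b$ is strictly concave on $[-1/2,1/2]$. All chords of
  $F$ have slope in $[\Lambda^{-1},\Lambda]$.
\end{lemma}

\proof The map $\xi\mapsto\xi-c(\xi)$ from $[1/2,3/2]$ onto $[a,a+1]$ is
increasing and (strictly) convex. Its inverse $\xi(x)$ is thus (strictly)
concave, and so is $F(x)=2\xi(x)-x$. The same holds on the integer
translates of $[a,a+1]$. By (\ref{eq-F}), a chord of $c$ with slope
$\gamma\in[-k,k]$ corresponds to a chord of $F$ with slope
$(1+\gamma)/(1-\gamma)$.
\qed

For any lift $F$ of any orientation-preserving circle homeomorphism $f$,
the limit $\rho(F):=\lim_{n\to\infty}F^n(x)/n$ exists and is independent
of $x$. Its fractional part is the \emph{rotation number} $\rho(f)$. The
only results we borrow are two facts due to Poincar\'e, which hold in this
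generality \cite[\S\S11.1--11.2]{kh}:
\begin{itemize}
\item[(P1)] $\rho(F)=p/q$ if and only if $F^q(x)=x+p$ for some $x$.
\item[(P2)] If $\rho(f)\notin\Q$, there is a continuous, monotone,
  degree-one map $h:\torus\to\torus$ such that $h\circ f=h+\rho(f)$.
\end{itemize}

\paragraph{Notation.} We write $|J|$ for the length of an arc $J$ and
$\|t\|$ for the distance from $t$ to $\Z$. Points $u_i,v_i\in\torus$, with
$i\in\Z/q\Z$, are \emph{in cyclic order} if they lift to real sequences
such that
\begin{equation} \label{eq-order}
  u_i\le v_i\le u_{i+1}, \qquad u_{i+q}=u_i+1, \qquad v_{i+q}=v_i+1
  \qquad (i\in\Z).
\end{equation}
Arcs and inequalities between such points refer to these lifts. In
particular, an open arc may be empty.

\begin{theorem}[Lenci, Bonanno, Cristadoro] \label{main-thm}
  Let $f$ be the return map defined above.
  \begin{itemize}
  \item[(i)] If $\rho(f)\notin\Q$, then $f$ is topologically conjugate to
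    the rotation by $\rho(f)$. In particular, every orbit is dense.

  \item[(ii)] Let $\rho(f)=p/q$ in lowest terms, with $0=0/1$. There are
    two possibly equal orbits $\mathcal{O}^-=\{u_i\}$ and
    $\mathcal{O}^+=\{v_i\}$ of period $q$, whose points are in cyclic
    order, such that $f^n$ adds $pn$ to the indices of the points $u_i$,
    $v_i$ and of the arcs $(u_i,v_i)$, $(v_i,u_{i+1})$. For all $i$ and
    all $x\in(v_i,u_{i+1})$,
    \begin{equation} \label{eq-lim1}
      \lim_{n\to+\infty}f^{nq}(x)=v_i, \qquad
      \lim_{n\to-\infty}f^{nq}(x)=u_{i+1}.
    \end{equation}
    Moreover, exactly one of the following holds.
    \begin{itemize}
    \item[(a)] The set of periodic points is
      $\mathcal{O}^+\cup\mathcal{O}^-$ and, for all $i$ and all
      $x\in(u_i,v_i)$,
      \begin{equation} \label{eq-lim2}
        \lim_{n\to+\infty}f^{nq}(x)=v_i, \qquad
        \lim_{n\to-\infty}f^{nq}(x)=u_i.
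      \end{equation}
      Thus $\mathcal{O}^+$ is the global attractor and $\mathcal{O}^-$
      the global repellor.

    \item[(b)] The arcs $[u_i,v_i]$ are non-degenerate, and their union
      is the set of periodic points, all of period $q$. Either
      \begin{itemize}
      \item[(1)] $v_i<u_{i+1}$ for all $i$, and then $\mathcal{O}^+$ and
        $\mathcal{O}^-$ are the unique attractor and repellor, neither
        of them global; or
      \item[(2)] $v_i=u_{i+1}$ for all $i$, and then $f^q=\id$.
      \end{itemize}
    \end{itemize}
    If $\partial_R\Omega$ contains no segment, then (a) holds.
  \end{itemize}
\end{theorem}

\begin{remark}
  This is \cite[Thm.~2.2]{lbc}, with the assertions common to (a) and (b)
  stated once. Our $u_i,v_i$ are there called $x_i^-,x_i^+$ in case (a)
  and $x_i^L,x_i^R$ in case (b). The sets
  $\mathcal{P}_i^-,\mathcal{P}_i^+$ of \cite{lbc} are $\{u_i\},\{v_i\}$ in
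  case (a), and both equal $[u_i,v_i]$ in case (b).
\end{remark}

\proofof{Theorem \ref{main-thm}} \emph{(i)} Write $\rho=\rho(f)$. It is
enough to show that the map $h$ of (P2) is injective. Suppose that some
fiber $J_0=h^{-1}(y)$ is a non-degenerate arc. The arcs
$J_n:=f^n(J_0)=h^{-1}(y+n\rho)$, $n\in\Z$, are disjoint and are ordered
like the points $y+n\rho$. In particular $|J_n|\to0$ as $n\to\pm\infty$.

The numbers $\|i\rho\|$, $i\ge1$, are positive and have infimum 0. So
there are infinitely many $q$ such that $\|q\rho\|<\|i\rho\|$ for $0<i<q$.
For such a $q$, consider the shortest arcs from $y+(n-q)\rho$ to
$y+n\rho$, for $0\le n<q$. They have length $\|q\rho\|$ and are translates
of one another by amounts $i\rho$ with $0<|i|<q$, so they are disjoint.
Therefore the two families
\[
  \{J_0,\dots,J_{q-1}\} \qquad\mbox{and}\qquad \{J_{-q},\dots,J_{-1}\}
\]
alternate around the circle.

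Pair each $J_n$ of the first family with its right neighbor $J_{n'}$ in
the second. The $q$ pairs span disjoint arcs, at most one of which
contains $a$. Over each of the other arcs $F$ is concave, so its chord
over $J_n$ is at least as steep as its chord over $J_{n'}$:
\[
  \frac{|J_{n+1}|}{|J_n|} \ge \frac{|J_{n'+1}|}{|J_{n'}|}.
\]
For the exceptional pair, Lemma \ref{lem-conc} gives the same inequality
with a factor $\Lambda^{-2}$ on the right. Multiplying over all pairs, we
get
\[
  \frac{|J_q|}{|J_0|} \ge \Lambda^{-2}\,\frac{|J_0|}{|J_{-q}|}.
\]
As $q\to\infty$ the left side tends to 0 and the right side to infinity,
a contradiction.

\medskip

\emph{(ii)} Subtract an integer from $F$ so that $\rho(F)=p/q$, and let
$G:=F^q-p$. The set $P$ of fixed points of $G$ is closed and invariant
under integer translations. By (P1) it is non-empty, and its points have
primitive period $q$ for $f$.

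Choose integers $j,j'$ with $jp+j'q=1$ and set $T:=F^j+j'$. This is an
increasing homeomorphism which commutes with $G$, so it preserves $P$ and
the sign of $G-\id$. From $T^q=G^j+1$ and $T^p=F\circ G^{-j'}$ we obtain
\begin{equation} \label{eq-T}
  T^q(x)=x+1, \qquad T^p(x)=F(x) \qquad (x\in P).
\end{equation}
The first identity forces $T(x)>x$ on $P$. Now take the points of $P$
nearest to $a$,
\[
  v_{-1}:=\max\big(P\cap(-\infty,a]\big), \qquad
  u_0:=\min\big(P\cap[a,+\infty)\big),
\]
and put $u_i:=T^i(u_0)$, $v_i:=T^{i+1}(v_{-1})$. Since $v_0\in P$ and
$v_0>v_{-1}$, we have $v_{-1}\le u_0\le v_0$. Applying the powers of $T$
and using (\ref{eq-T}), we get (\ref{eq-order}), as well as
$F(u_i)=u_{i+p}$ and $F(v_i)=v_{i+p}$. This gives the stated action of
$f^n$ on points and arcs.

\begin{lemma} \label{lem-sign}
  The function $G-\id$ is concave on $[u_0,v_0]$, strictly so if
  $\partial_R\Omega$ contains no segment. It is negative on every gap
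  $(v_i,u_{i+1})$.
\end{lemma}

\proofof{Lemma \ref{lem-sign}} Since $v_{-1}\le a\le u_0$,
(\ref{eq-order}) shows that no interval $[u_i,v_i]$ has a point of $a+\Z$
in its interior. As $F$ permutes these intervals, on $[u_0,v_0]$ the map
$F^q$ is a composition of increasing (strictly) concave homeomorphisms.
This proves the first claim.

If the gaps are non-empty, then $a\notin P$, so the closed intervals
$[u_i,v_i]$ miss $a+\Z$ altogether. The same argument then shows that
$G-\id$ is concave on a neighborhood of $[u_0,v_0]$. This function has no
zero in $(v_{-1},u_0)$, hence, via $T$, it has one and the same sign on
all gaps. That sign is negative, because a concave function vanishing at
$u_0$ cannot take positive values on both sides of $u_0$.
\qed

The concave function $G-\id$ vanishes at both ends of $[u_0,v_0]$. So
either it is positive on $(u_0,v_0)$, which includes the case $u_0=v_0$,
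or $u_0<v_0$ and it vanishes on all of $[u_0,v_0]$. Strict concavity
excludes the second option. The map $T$ carries either option to every
$[u_i,v_i]$.

These options are (a) and (b). Indeed, between two consecutive fixed
points, the orbits of $G$ run monotonically from the left one to the right
one if $G>\id$, and the other way if $G<\id$. This proves (\ref{eq-lim1}),
and also (\ref{eq-lim2}) under the first option. It shows as well that
every point outside $P$ is non-periodic for $f$, and tends to
$\mathcal{O}^+$ in the future and to $\mathcal{O}^-$ in the past. Finally,
the gaps are images of one another under powers of $T$, so they are all
non-empty or all empty. This is the alternative between (b)(1) and (b)(2).
\qed

\begin{remark}
  The table entered the proof only through Lemma \ref{lem-conc}. Parts (i)
  and (ii) therefore hold for every orientation-preserving bi-Lipschitz
  circle homeomorphism with a lift that is concave on some interval of
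  length 1.
\end{remark}

\section{The trapezoid}
\label{sec-trap}

Let $\Omega$ now be a rectangular trapezoid, with shorter base $\ell>0$
and with a leg making an angle $\alpha\in(0,\theta)$ with the vertical.
Then $k=\tan\alpha/\tan\theta$ and
\begin{equation} \label{eq-c}
  c(\xi)=c_0-k|\xi| \quad \mbox{for } |\xi|\le\frac12, \qquad
  c_0:=\frac{\ell}{\tan\theta}+\frac k2.
\end{equation}
By (\ref{eq-F}), $f$ is piecewise linear, with two break points and with
slopes $\Lambda$ and $\Lambda^{-1}$. The following rule, and the parity
count behind it, come from \cite[Prop.~3.1]{lbc}.

\begin{proposition} \label{prop-parity}
  Let $\rho(f)=p/q$ in lowest terms. If $q$ is odd, case (ii)(a) of
  Theorem \ref{main-thm} holds. If $q$ is even, $f^q=\id$.
\end{proposition}

\proof Every slope of $G$ is a power $\Lambda^n$ with $n\equiv q$ mod 2.
For odd $q$ no slope equals 1, which rules out (b). Let $q$ be even. The
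arcs $f^n((u_0,u_1))$, $0\le n<q$, are disjoint, so they cover each break
point at most once. Along $(u_0,u_1)$ the slope of $G$ is therefore
multiplied by $\Lambda^2$ at most once and divided by $\Lambda^2$ at most
once. Its values lie among two consecutive even powers of $\Lambda$, so
they are all $\ge1$ or all $\le1$. Since $G$ fixes $u_0$ and $u_1$, it is
the identity between them, and hence everywhere, via $T$.
\qed

The next result corresponds to \cite[Thm.~3.2]{lbc}, in the sharper form
given in the closing remark of that paper.

\begin{theorem} \label{thm-ae}
  Fix $\ell>0$. For Lebesgue-almost every $(\alpha,\theta)$ with
  $0<\alpha<\theta<\pi/2$, the rotation number of $f$ is a fraction with
  odd denominator. Consequently the billiard has a global attractor and a
  global repellor.
\end{theorem}

The second sentence follows from the first by Proposition
\ref{prop-parity}. The first is proved in Appendix \ref{app}.

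\appendix

\section{Appendix: Circle maps with two slopes and the checkerboard}
\label{app}

Let $m:=(1+k)/2\in(1/2,1)$ and $\beta:=m(1-m)<1/4$. Let $X:\R\to\R$ be the
continuous function with $X(0)=0$ whose slope on $[n,n+1]$ is $m$ for even
$n$ and $1-m$ for odd $n$. Thus $X(y+2)=X(y)+1$. Define $H$ and $F_s$ by
\[
  H(X(y)):=X(y+1), \qquad F_s:=H+s \quad (s\in\R).
\]
These are lifts of circle homeomorphisms, and $H^2=\id+1$. For
$|\xi|\le1/2$ we have $\xi+k|\xi|=X(2\xi)$ and $\xi-k|\xi|=X(2\xi+1)-m$.
So (\ref{eq-F}) and (\ref{eq-c}) give
\begin{equation} \label{eq-s}
  F(x-c_0)+c_0=F_s(x), \qquad \mbox{where }\
  s=2c_0-m=\frac{2\ell}{\tan\theta}+m-1.
\end{equation}
The parameters $m,s$ are those of \cite{lbc}. We fix $m$ and study the
function
\[
  r(s):=2\rho(F_s)-1.
\]
Note that $\rho(F_s)$ is a fraction with odd denominator exactly when
$r(s)$ is a quotient of two odd integers.

\begin{lemma} \label{lem-r}
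  We have $r=1$ on $[1-m,m]$, and
  \[
    r(s+1)=r(s)+2, \qquad r(-s)=-r(s), \qquad
    r(s)\,r(\beta/s)=1 \quad (s\ne0).
  \]
\end{lemma}

\proof The function $H-\id$ equals $m$ at 0 and $1-m$ at $m$. Hence, for
$s\in[1-m,m]$, the equation $F_s(x)=x+1$ has a solution, and $r(s)=1$. The
first identity is clear. For the second, $F_s^{-1}(x)=H(x-s)-1$ is
conjugate by a translation to $F_{-s}-1$, so $-\rho(F_s)=\rho(F_{-s})-1$.

For the third we may now assume $s>0$. In the $(t,y)$-plane, color the
square $[i,i+1]\times[j,j+1]$ black if $i+j$ is even and white otherwise.
Call \emph{$s$-line} a continuous polygonal graph $y=y(t)$, $t\in\R$, with
slope $s/m$ in the black squares and $s/(1-m)$ in the white ones. One can
be drawn through any point, square by square.

Along an $s$-line, $X(y(t)+n)$ grows at the constant rate $s$ for
$n\le t\le n+1$. Therefore $x_n:=X(y(n)+n)$ satisfies $x_{n+1}=H(x_n+s)$,
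which says that $(x_n+s)$ is an orbit of $F_s$. Since $X(y)-y/2$ is
bounded and $y(t)$ is increasing, it follows that
\[
  \lim_{t\to+\infty}\frac{y(t)}{t}=2\rho(F_s)-1=r(s).
\]
Now reflect the line in the diagonal and move it up by one unit. The
reflection inverts the slopes and keeps the colors, and the translation
exchanges the colors. The new line has slope $(1-m)/s$ in the black
squares and $m/s$ in the white ones, so it is a $(\beta/s)$-line. Its
asymptotic slope is $1/r(s)$.
\qed

\proofof{Theorem \ref{thm-ae}} Let $E$ be the set of $s\in[-1/2,1/2]$ for
which $r(s)$ is not a quotient of two odd integers. It is measurable,
because $r$ is a pointwise limit of continuous functions of $(m,s)$. By
Lemma \ref{lem-r}, $E\subset(m-1,1-m)$. So the positive weight
\[
  w(x):=\frac1{1/4-x^2}=\frac1{1/2+x}+\frac1{1/2-x}
\]
is bounded on $E$.

If $s\in E\setminus\{0\}$, then $|\beta/s|>m>1/2$. Thus $\beta/s=n+x$,
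with $n$ a non-zero integer and $|x|\le1/2$. As $r(x)=1/r(s)-2n$, also
$x\in E$. Hence $E\setminus\{0\}$ is covered by the images of $E$ under
the maps $\varphi_n(x):=\beta/(n+x)$, $n\ne0$. For $x\in E$, using
$4\beta^2<1/4$,
\begin{align*}
  \sum_{n\ne0} w(\varphi_n(x))\,|\varphi_n'(x)|
  &= \sum_{n\ne0}\frac{4\beta}{(n+x)^2-4\beta^2} \\
  &\le 4\beta\sum_{n\ne0}
    \left(\frac1{n+x-\frac12}-\frac1{n+x+\frac12}\right)
  = 4\beta\,w(x).
\end{align*}
Integrating over $E$ gives $\int_E w\le4\beta\int_E w<\infty$. Since
$4\beta<1$, the set $E$ is null.

By $r(s+1)=r(s)+2$, for every $m$ and almost every $s\in\R$ the number
$\rho(F_s)$ is then a fraction with odd denominator. For fixed $\ell$,
(\ref{eq-s}) shows that $(\alpha,\theta)\mapsto(m,s)$ is a diffeomorphism
onto $\{1/2<m<1,\ s>m-1\}$. Fubini's Theorem concludes the proof.
\qed

\begin{remark}
  The strategy of spreading one interval of good parameters by M\"obius
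  symmetries is that of \cite{bfg,lbc}. The two parabolic generators used
  in \cite{lbc} are $s\mapsto s+1$ and its conjugate by
  $s\mapsto\beta/s$. Up to scaling, $w$ is the invariant density of the
  even continued fraction map \cite{s}, which corresponds to the limit
  $\beta=1/4$.
\end{remark}

\end{document}
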